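\documentclass[12pt,leqno]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\PG}{\textup{PG}}
\newcommand{\AG}{\textup{AG}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\PGL}{\textup{PGL}}
\newcommand{\PSL}{\textup{PSL}}
\newcommand{\AGL}{\textup{AGL}}
\newcommand{\ASL}{\textup{ASL}}
\newcommand{\fix}{\textup{fix}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

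\title{Classifying projective varieties for which\\ the trisecant lemma fails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all projective varieties of codimension at least $2$, over an algebraically closed field $K$, whose generic zero-dimensional linear section is not in linearly general position. They form three infinite families. Each variety is the image in $\PP^r$ of a coset of a connected algebraic subgroup of the additive group $K^{r+1}$, and the coset is unique up to a scalar. In particular, every curve that violates the trisecant lemma is a linear projection of a curve $(1:t:t^q:\cdots:t^{q^a})$. We also show that every other variety of codimension at least $3$ has alternating or symmetric sectional monodromy group, and so obeys the uniform position principle.
\end{abstract}

\section{Introduction}\label{S:intro}

Let $K$ be an algebraically closed field of characteristic $p\ge0$. Throughout, $X\subset\PP^r$ is an integral closed subvariety that lies in no hyperplane. It has dimension $n\ge1$, codimension $c\ge2$ and degree $d$. A generic $c$-plane $\Lambda$ meets $X$ in a set $\Gamma$ of $d$ points, and the Galois group $G$ of these points is the \emph{sectional monodromy group} of $X$.

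If $p=0$, then $G=S_d$, see~\cite{Harris}. Hence subsets of $\Gamma$ of equal size have the same Hilbert function (the \emph{uniform position principle}), any $c+1$ points of $\Gamma$ are linearly independent (the \emph{general position theorem}), and the line through two general points of $X$ contains no third point of $X$ (the \emph{trisecant lemma}). All three statements can fail if $p>0$. Let $q$ be a power of $p$. The generic hyperplane section of the curve
\begin{equation}\label{E:Rath}
 t\mapsto(1:t:t^q:t^{q^2}:\cdots:t^{q^a})
\end{equation}
is an affine space over $\F_q$, see Rathmann~\cite{Rath}. Extending a term used for curves, we call $X$ \emph{very strange} if some $c+1$ points of $\Gamma$ are linearly dependent.

This paper lists the very strange varieties. Let $U$ be a connected closed subgroup of the additive group $K^{r+1}$, and let $e\in K^{r+1}$. Write $X(e+U)$ for the closure of the image of $(e+U)\setminus\{0\}$ in $\PP^r$, and call $X$ \emph{additive} if it has this form. If $X=X(e+U)$, then $p>0$ and the scalars $\alpha$ with $\alpha U\subseteq U$ form a finite field (Lemma~\ref{L:converse}). We denote this field by $\F_q$.

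\begin{theorem}\label{T:main}
The variety $X$ is very strange if and only if $X=X(e+U)$ for a coset satisfying the conditions on one of lines $1$--$3$ of Table~$\ref{Tab}$. The coset is then unique up to multiplication by an element of $K^\times$. Moreover, for some integer $a$, the set $\Gamma$ carries the geometry shown, and a set of at most $c+1$ points of $\Gamma$ is linearly independent precisely when it is independent in this geometry. The trisecant lemma fails on lines $1$ and $2$, and for no other $X$.
\end{theorem}

\begin{table}[!ht]
\caption{Very strange varieties $X(e+U)$ of codimension $c$}\label{Tab}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llllll}\hline
 &Conditions&$\Gamma$&$a$&$d$&$G$\\ \hline
1.&$e\in U$&$\PG(a-1,q)$&$a\ge c+1$&$\frac{q^a-1}{q-1}$&$\PSL_a(q)\le G\le\PGL_a(q)$\\
2.&$e\notin U$, $q>2$&$\AG(a,q)$&$a\ge c$&$q^a$&$\ASL_a(q)\le G\le\AGL_a(q)$\\
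3.&$e\notin U$, $q=2$, $c\ge3$&$\AG(a,2)$&$a\ge c$&$2^a$&$\AGL_a(2)$\\ \hline
\end{tabular}
\end{center}
\end{table}

For curves the list can be written in coordinates. A \emph{$q$-polynomial} is a $K$-linear combination of $t,t^q,t^{q^2},\dots$.

\begin{corollary}\label{C:curves}
A curve $X\subset\PP^r$ with $r\ge3$ is very strange if and only if $p>0$ and $X$ is the closure of the image of a map
\[
 t\mapsto(e_0+f_0(t):\cdots:e_r+f_r(t)),
\]
where $e_i\in K$, the $f_i$ are $q$-polynomials for a power $q$ of $p$, and $q>2$ or $r\ge4$ or every $e_i$ is zero. Thus every very strange curve is rational and is a linear projection of a curve~\eqref{E:Rath}.
\end{corollary}

\begin{theorem}\label{T:mono}
\begin{enumerate}[{\rm (a)}]
\item If $X$ is very strange, then $G$ is as in the last column of Table~$\ref{Tab}$.
\item If $c\ge3$ and $X$ is not very strange, then $A_d\le G$.
\end{enumerate}
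Hence, for $c\ge3$, the uniform position principle holds for $X$ if and only if $X$ is not additive.
\end{theorem}

Earlier work concerns curves. A curve is \emph{strange} if its tangent lines at smooth points have a common point. Ballico and Hefez~\cite{BH} showed that $G=S_d$ for reflexive curves. Rathmann~\cite{Rath} proved that very strange curves are strange, and he used the classification of multiply transitive groups to restrict $G$; see also~\cite{BC}. The closest work is that of Kadets~\cite{Kadets}, who determined the sectional monodromy groups of the non-strange curves in $\PP^r$ for $r\ge3$. To our knowledge the very strange curves have not been classified before, and Theorem~\ref{T:mono}(b) is new for strange curves.

Our strategy resembles that of Glasby's classification~\cite{Glasby} of the finite groups with three automorphism orbits. There, a group acts transitively on each layer of the unknown object, Hering's theorem~\cite{Hering} on transitive linear groups reduces the possibilities to a short list, and the object is rebuilt from the vector space that survives. Here the layers are the sets of independent $j$-tuples in $\Gamma$, and $G$ is transitive on each of them. Hering's theorem enters through a theorem of Kantor~\cite{Kantor}, so our results depend on the classification of finite simple groups. The surviving vector space is finite, and the main step is to show that it is a linear section of one algebraic group $U$. This step is similar in spirit to~\cite{EH}, but we use nothing from that paper.

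Section~\ref{S:prep} divides the proof of Theorem~\ref{T:main} into three cases, which are treated in Sections~\ref{S:case1}--\ref{S:case3}. Section~\ref{S:irred} completes the proof and deduces Corollary~\ref{C:curves}. Theorem~\ref{T:mono} is proved in Section~\ref{S:mono}. Section~\ref{S:ex} gives examples and says what remains open when $c=2$.

\section{Preparation for a proof of Theorem~\ref{T:main}}\label{S:prep}

Fix an algebraically closed field $\Omega\supset K$ of infinite transcendence degree, and take $\Lambda$ to be an $\Omega$-point of the Grassmannian that is generic over $K$. Put $L=K(\Lambda)$. By Bertini's theorem~\cite[Theorem~6.3]{Jou}, a generic hyperplane section of an integral variety is geometrically reduced, and is geometrically integral if it has positive dimension. It spans the hyperplane, since the ideal sheaf of an integral projective variety has no first cohomology. Thus $\Gamma=X(\Omega)\cap\Lambda$ consists of $d$ points that span $\Lambda$, and $L(\Gamma)/L$ is a Galois extension with group $G$. We extend elements of $G$ to automorphisms of $\Omega$ when convenient. They fix $K$ pointwise and preserve linear dependence.

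\begin{lemma}\label{L:generic}
Let $x_1,\dots,x_j\in\Gamma$ be linearly independent.
\begin{enumerate}[{\rm (a)}]
\item The tuple $(x_1,\dots,x_j)$ is a generic point of $X^j$, and $L(x_1,\dots,x_j)$ is purely transcendental over $K(x_1,\dots,x_j)$.
\item The group $G$ is transitive on the linearly independent $j$-tuples in $\Gamma$.
\item Each point of $X(\Omega)$ in the span of $x_1,\dots,x_j$ lies in $\Gamma$ and is algebraic over $K(x_1,\dots,x_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_j$ be the variety whose points consist of an independent $j$-tuple in $X$ and a $c$-plane containing it. This is a Grassmann bundle over an open subset of $X^j$. So it is irreducible of dimension $nj+n(c+1-j)=n(c+1)$, which is the transcendence degree of $L$ over $K$. Therefore $(x_1,\dots,x_j;\Lambda)$ is a generic point of $I_j$, and (a) follows. Two such generic points are related by a $K$-isomorphism that fixes $\Lambda$, and this gives (b). In (c), the span lies in $\Lambda$, so it meets $X$ in a finite set, and this set is defined over $K(x_1,\dots,x_j)$.
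\end{proof}

Linear dependence makes $\Gamma$ into a simple matroid $M$ of rank $c+1\ge3$. A \emph{circuit} is a minimal dependent set. A \emph{line} of $M$ is the set of points of $\Gamma$ in the span of two of them. The variety $X$ is very strange exactly when $M$ is not uniform, that is, when $M$ has a circuit with at most $c+1$ points. By Lemma~\ref{L:generic}(b), the next theorem applies to $M$.

\begin{theorem}[Kantor~\cite{Kantor}]\label{T:Kantor}
A finite simple matroid of rank at least $3$ whose automorphism group is transitive on ordered bases is one of the following:
\begin{enumerate}[{\rm (a)}]
\item a uniform matroid;
\item a truncation of $\PG(a-1,k)$ or $\AG(a,k)$, for a prime power $k$;
\item the matroid of rank $t+1$ whose hyperplanes are the blocks of the Witt design $S(t,t+3,t+19)$, where $t\in\{3,4,5\}$;
\item the matroid of rank $3$ whose lines are the blocks of the Hermitian unital on $65$ points.
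\end{enumerate}
\end{theorem}

We first show that the varieties in Table~\ref{Tab} are very strange.

\begin{lemma}\label{L:converse}
Suppose that $X=X(e+U)$. Then $p>0$, $\dim U=n$, and the scalars preserving $U$ form a finite field $\F_q$. Suppose further that the conditions on a line of Table~$\ref{Tab}$ hold. Then there are an integer $j$ with $2\le j\le c$, scalars $\alpha_1,\dots,\alpha_j\in\F_q^\times$, and independent generic points $u_1,\dots,u_j$ of $e+U$, such that $[u_1],\dots,[u_j],[\sum\alpha_iu_i]$ is a circuit of $M$. On lines $1$ and $2$ we may take $j=2$.
\end{lemma}

\begin{proof}
As $X$ is not linear, $U$ is not a $K$-subspace. So $p>0$, and the scalars preserving $U$ form a proper Zariski closed subring of $K$, which is a finite field. If $\dim U>n$, then $e+U$ contains the line $\Omega u$ for a generic $u\in e+U$. In that case $e+U=U$ is stable under all scalars, which is false.

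Take $(\alpha_i)=(1,1)$ on line~1, $(\alpha_i)=(\alpha,1-\alpha)$ with $\alpha\in\F_q\setminus\{0,1\}$ on line~2, and $(\alpha_i)=(1,1,1)$ on line~3. Then $\sum\alpha_iu_i\in e+U$ whenever all $u_i\in e+U$. Choose the $u_i$ independent and generic. By Lemma~\ref{L:generic}(a), after applying a $K$-automorphism of $\Omega$, the $[u_i]$ are linearly independent points of $\Gamma$. Then $[\sum\alpha_iu_i]\in\Gamma$ by Lemma~\ref{L:generic}(c).
\end{proof}

\begin{hypothesis}\label{H}
The variety $X$ is very strange. If $M$ is as in Theorem~\ref{T:Kantor}(b), then $\cG$ denotes the geometry $\PG(a-1,k)$ or $\AG(a,k)$ on $\Gamma$ of which $M$ is the truncation.
\end{hypothesis}

We assume Hypothesis~\ref{H} in Sections~\ref{S:case1}--\ref{S:irred}. The truncation of $\AG(a,2)$ to rank $3$ is uniform, so there are three cases.
\begin{quote}
{\bf Case 1.} $M$ is as in Theorem~\ref{T:Kantor}(c) or (d).\\
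{\bf Case 2.} $\cG$ is projective, or $\cG$ is affine and $k\ge3$.\\
{\bf Case 3.} $\cG=\AG(a,2)$ and $c\ge3$.
\end{quote}
We shall use a standard fact about coordinates.
\begin{equation}\label{E:subplane}
\parbox{0.85\linewidth}{A projective subplane of $\PP^2(\Omega)$ of order $k$ that contains the standard frame is $\PP^2(\F_k)$, for a subfield $\F_k$ of $\Omega$. In particular, $k$ is a power of $p$.}
\end{equation}

For $x\in X(\Omega)$ with nonzero first coordinate, let $v_x\in\Omega^{r+1}$ be its representative with first coordinate $1$. Points of $\Gamma$ are generic, so $v_x$ is defined for all $x\in\Gamma$. The next two lemmas and the definition between them are the tools for rebuilding $X$ from $\Gamma$.

\begin{lemma}\label{L:descent}
Suppose that elements $R(x,y)\in L(\Gamma)^\times$ are given for distinct $x,y\in\Gamma$, and that
\begin{enumerate}[{\rm (i)}]
\item $R(gx,gy)=g(R(x,y))$ for all $g\in G$;
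\item $R(x,y)$ is algebraic over $K(x,y)$;
\item $R(x,y)R(y,x)=1$, and $R(x,y)R(y,z)R(z,x)=1$ if $x,y,z$ are not collinear.
\end{enumerate}
Then there exists $h\in K(X)^\times$ such that $R(x,y)=h(y)/h(x)$ for all distinct $x,y\in\Gamma$.
\end{lemma}

\begin{proof}
By (i), $R(x,y)\in L(x,y)$. So $R(x,y)\in K(x,y)$ by (ii) and Lemma~\ref{L:generic}(a). As $G$ is $2$-transitive, there is one rational function $\rho$ on $X^2$ with $R(x,y)=\rho(x,y)$ for all pairs. A non-collinear triple in $\Gamma$ is generic, so (iii) gives the identity $\rho(x,y)=\rho(z,y)/\rho(z,x)$ on $X^3$. Specialize $z$ to a general point $z_0\in X(K)$ and put $h=\rho(z_0,\cdot)$.
\end{proof}

\begin{definition}\label{D:Y}
Let $k$ be a power of $p>0$, and let $h\in K(X)^\times$. Choose a dense open set $X^\circ\subseteq X$ on which $v_x$ is defined and $h$ is regular and nowhere zero. Let $Y=Y(k,h)$ be the closure in $K^{r+1}$ of
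\[
 Y^\circ=\{\eta v_x\mid x\in X^\circ,\ \eta^{k-1}=h(x)\}.
\]
Then $Y^\circ\to X^\circ$ is an \'etale Galois cover with group $\F_k^\times$. So the components of $Y$ have dimension $n$, each dominates $X$, and $\F_k^\times$ permutes them transitively. A \emph{lift} of $x\in\Gamma$ is a nonzero vector of $Y(\Omega)$ lying over $x$. A lift is a generic point of a component of $Y$, so it lies in $Y^\circ(\Omega)$. Thus $x$ has exactly $k-1$ lifts. Lifts of linearly independent points are algebraically independent, by Lemma~\ref{L:generic}(a).
\end{definition}

\begin{lemma}\label{L:coset}
Let $A,B,C$ be irreducible closed subsets of $K^{r+1}$ of dimension $n$ with $A+B\subseteq C$. Then $A,B,C$ are cosets of one connected closed subgroup.
\end{lemma}

\begin{proof}
We have $A+b=C$ for each $b\in B$. So $B-B$ lies in the closed subgroup $U=\{u\mid A+u=A\}$, and $\dim U\ge n$. Since $A$ is irreducible of dimension $n$ and contains a coset of $U$, it equals this coset. Hence $U$ is connected of dimension $n$, and $B$ and $C$ are also cosets of $U$.
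\end{proof}

\section{Case 1 of Theorem~\ref{T:main}: the sporadic matroids}\label{S:case1}

In this section we show that Case 1 does not arise. Embeddings of Hermitian unitals in projective planes are classified in~\cite{GSV}; the Galois action allows a short direct argument here.

\begin{lemma}\label{L:Witt}
The matroid $M$ is not as in Theorem~$\ref{T:Kantor}${\rm(c)}.
\end{lemma}

\begin{proof}
Suppose that it is. Projecting from $t-3$ points gives a set $\Delta$ of $22$ points of $\PP^3(\Omega)$ whose matroid is that of $S(3,6,22)$. No three points of $\Delta$ are collinear, and projecting $\Delta$ from one of its points gives a plane of order $4$.

The faces of a tetrahedron in $\Delta$ contain only $4+4\cdot3=16$ points of $\Delta$. So we may assume that $\Delta$ contains the standard frame. Project from $(1:0:0:0)$ and from $(0:1:0:0)$, and use~\eqref{E:subplane}. If $(z_0:z_1:z_2:z_3)$ is any other point of $\Delta$, then $(z_1:z_2:z_3)$ and $(z_0:z_2:z_3)$ lie in $\PP^2(\F_4)$, and $(z_2,z_3)\ne(0,0)$. Hence $\Delta\subset\PP^3(\F_4)$.

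Each of the $21$ lines of $\PP^3(\F_4)$ through a point of $\Delta$ now contains exactly one more point of $\Delta$. So every plane meets $\Delta$ in $0$ or $6$ points. There are $357$ lines and only $\binom{22}{2}=231$ of them meet $\Delta$. The planes through a line missing $\Delta$ partition $\Delta$, and so $6$ divides $22$, a contradiction.
\end{proof}

\begin{lemma}\label{L:unital}
The matroid $M$ is not as in Theorem~$\ref{T:Kantor}${\rm(d)}.
\end{lemma}

\begin{proof}
Suppose that it is. The automorphism group of the unital is $\textup{P}\Gamma\textup{U}_3(4)$ by~\cite{ONan}. Its order $65\cdot64\cdot60$ is the number of ordered bases of $M$, so $G=\textup{P}\Gamma\textup{U}_3(4)$.

We use the following properties of this group. The unitary transvections with a given centre $o\in\Gamma$ fix every line through $o$. The transvections with centres on a line $m$ generate a group $\textup{SU}_2(4)\cong A_5$, which acts naturally on the five points of $m$, and the transvections with any two of these centres already generate it. Finally, some element $\phi\in G$ fixes three points $x_1,x_2,x_3$ of a line $\ell$ and swaps its other two points $x_4,x_5$. (For the form $z_0z_1^4+z_1z_0^4+z_2^5$ over $\F_{16}$, take $\ell$ to be $z_2=0$ and let $\phi$ square the coordinates.)

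Call two ordered quadruples of distinct collinear points of $\Gamma$ \emph{equivalent} if they have the same cross-ratio in $\Omega$. This relation is $G$-invariant. Let $B\le G$ be the stabilizer of the class of $T=(x_1,x_2,x_3,x_4)$. Let $\tau$ be a transvection with centre $o\notin\ell$. Then $\tau T$ is the image of $T$ under a perspectivity of the plane $\Lambda$ with centre $o$, so $\tau\in B$. If instead $o\in\ell$, choose a line $m\ne\ell$ through $o$. Four points of $m$ lie off $\ell$, so $B$ contains the transvections with centre $o$ as well.

Hence $B$ contains a subgroup inducing $A_5$ on $\ell$. The cross-ratio $\kappa$ of $T$ is therefore unchanged when $x_1,x_2,x_3$ are permuted cyclically. So $\kappa^2-\kappa+1=0$, and $\kappa\in K$. But then $\phi(\kappa)=\kappa$, and $(x_1,x_2,x_3,x_5)$ also has cross-ratio $\kappa$. This forces $x_4=x_5$, a contradiction.
\end{proof}

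\section{Case 2 of Theorem~\ref{T:main}: lines with at least three points}\label{S:case2}

In this section Case 2 holds. Write $\overline{\ell}$ for the span in $\PP^r(\Omega)$ of a line $\ell$ of $M$. An \emph{$\F_k$-subline} of $\overline{\ell}$ is an image of $\PP^1(\F_k)$ under a projectivity. Three distinct points of $\overline{\ell}$ lie in a unique $\F_k$-subline. For affine planes of order $k\ge4$, the next lemma is close to a theorem of Rigby~\cite{Rigby}. For $k=3$ it needs the Galois action.

\begin{lemma}\label{L:subline}
The integer $k$ is a power of $p$, and each line $\ell$ of $M$ lies in an $\F_k$-subline $\ell^+$. If $\cG$ is projective, then $\ell^+=\ell$. If $\cG$ is affine, then $\ell^+=\ell\cup\{\infty_\ell\}$, and $\infty_\ell\in\overline{\ell'}$ for every line $\ell'$ parallel to $\ell$.
\end{lemma}

\begin{proof}
A plane of $\cG$ spans a plane of $\PP^r(\Omega)$, and collinearity means the same in both. So the projective case follows from~\eqref{E:subplane}.

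Let $\cG$ be affine, let $\ell'\ne\ell$ be parallel to $\ell$, and let $\Pi$ be the plane of $\cG$ containing both. The lines $\overline{\ell}$ and $\overline{\ell'}$ meet in a point $\iota\notin\ell$. Identify $\Pi$ with $\F_k^{\,2}$ so that $\ell=\F_k\times\{0\}$ and $\ell'=\F_k\times\{1\}$. For $o=(b,s)\in\Pi$ with $s\ne0,1$, projection from $o$ is a projectivity $\pi_o\colon\overline{\ell}\to\overline{\ell'}$. It fixes $\iota$ and sends $(\xi,0)$ to $((1-s^{-1})\xi+bs^{-1},1)$. The maps $\pi_{o'}^{-1}\pi_o$ generate a group $H$ of projectivities of $\overline{\ell}$ that fixes $\iota$ and acts faithfully on $\ell$. It induces $\AGL_1(k)$ on $\ell$ if $k\ge4$, and the group of translations if $k=3$. Choose a coordinate $t$ on $\overline{\ell}$ in which $\iota=\infty$ and two points $x,y\in\ell$ are $0,1$. Then $H$ consists of maps $t\mapsto\gamma t+\beta$.

Suppose that $k\ge4$. The derived group $H'$ consists of maps $t\mapsto t+\beta$ and is regular on $\ell$. So $\ell$ is an additive subgroup of $\Omega$, and $k$ is a power of $p$. The stabilizer of $0$ in $H$ has order $k-1$ and consists of maps $t\mapsto\gamma t$, so it is $\F_k^\times$. Hence $\ell=\F_k$.

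Suppose that $k=3$, and let the third point $z$ of $\ell$ have coordinate $s$. An affine map sends $0\mapsto1\mapsto s\mapsto0$. So $s^2-s+1=0$, and $s\in K$. Take $w\in\ell'$. By Lemma~\ref{L:generic}(b), some $g\in G$ maps $(x,y,w)$ to $(y,x,w)$. Now $\Pi$ is the smallest set that contains $x,y,w$ and is closed under joining points by lines. So $g$ preserves $\Pi$, $\ell$ and $\ell'$, and it fixes $z$ and $\iota$. Thus $g$ sends the cross-ratio $s$ to $1-s$. As $s\in K$, we get $2s=1$, and $0=4(s^2-s+1)=3$. Hence $p=3$, $s=-1$ and $\ell=\F_3$.

In both cases $\ell\cup\{\iota\}$ is an $\F_k$-subline. It is the only one containing $\ell$, so $\iota$ does not depend on $\ell'$.
\end{proof}

\begin{theorem}\label{T:case2}
In Case $2$ there exists $h\in K(X)^\times$ such that $Y(k,h)=\F_k^\times(e+U)$, where $U$ is a connected closed $\F_k$-stable subgroup of $K^{r+1}$. Thus $X=X(e+U)$. Further, $e\in U$ if and only if $\cG$ is projective.
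\end{theorem}

\begin{proof}
Let $x\ne y$ lie on a line $\ell$ of $M$. The points of $\ell^+\setminus\{x,y\}$ are $[v_x+\alpha v_y]$, where $\alpha$ runs over one coset of $\F_k^\times$ in $\Omega^\times$. Put $R(x,y)=\alpha^{k-1}$. We may compute $R(x,y)$ from a third point of $\ell$. So conditions (i) and (ii) of Lemma~\ref{L:descent} hold, by Lemma~\ref{L:generic}(c), and $R(x,y)R(y,x)=1$.

Let $x,y,z$ be a triangle, and let $\Pi$ be its plane in $\cG$. Choose a line $m$ of $\Pi$ through none of $x,y,z$. If $\cG$ is affine, choose $m$ parallel to $yz$; this is possible as $k\ge3$. By Lemma~\ref{L:subline}, $\overline{m}$ meets the three sides of the triangle in points of their $\F_k$-sublines, say
\[
 [v_x+\alpha v_y],\qquad[v_y+\beta v_z],\qquad[v_z+\gamma v_x].
\]
These points are collinear, so $1+\alpha\beta\gamma=0$. Therefore $R(x,y)R(y,z)R(z,x)=(-1)^{k-1}=1$ in $K$. Lemma~\ref{L:descent} now gives $h$. Put $Y=Y(k,h)$.

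If $\lambda_xv_x+\lambda_yv_y+\lambda_zv_z=0$ is the relation between three distinct collinear points of $\Gamma$, then
\[
 (\lambda_y/\lambda_x)^{k-1}=h(y)/h(x)\quad\text{and}\quad(\lambda_z/\lambda_x)^{k-1}=h(z)/h(x).
\]
So the three points have lifts with sum zero, and the lift of $x$ can be prescribed. Fix lifts $u,u'$ of distinct points $x,y$, lying on components $Y_1,Y_2$ of $Y$. It follows that every further point of the line $xy$ of $M$ has a lift $u+\alpha u'$ with $\alpha\in\F_k^\times$. The set $S$ of these $\alpha$ has size $k-1$ if $\cG$ is projective, and size $k-2$ if $\cG$ is affine.

As $(u,u')$ is a generic point of $Y_1\times Y_2$, the set $Y_1+\alpha Y_2$ lies in a component of $Y$ for each $\alpha\in S$. By Lemma~\ref{L:coset}, $Y_1=e+U$ for a connected closed subgroup $U$, and $\alpha Y_2$ is a coset of $U$ for each $\alpha\in S$. So $U$ is stable under the ratio of any two elements of $S$. These ratios exhaust $\F_k^\times$, except when $\cG$ is affine and $k=3$, and then $\F_k$ is the prime field. Hence $U$ is $\F_k$-stable, and $Y=\F_k^\times(e+U)$.

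If $\cG$ is projective, choose $\alpha\in S=\F_k^\times$ with $\alpha Y_2=-Y_1$. Then $Y_1-Y_1=U$ is a component of $Y$, so $Y=U$ and $e\in U$. Conversely, if $e\in U$, then $Y=U$ contains $u+\alpha u'$ for all $\alpha\in\F_k^\times$. So $|S|=k-1$ and $\cG$ is projective.
\end{proof}

\section{Case 3 of Theorem~\ref{T:main}: affine spaces over $\F_2$}\label{S:case3}

In this section the lines of $M$ have only two points, so we work with the planes of $\cG$. Each plane is a circuit with four points.

\begin{theorem}\label{T:case3}
In Case $3$ we have $p=2$, and there exists $h\in K(X)^\times$ such that $Y(2,h)=e+U$, where $U$ is a connected closed subgroup of $K^{r+1}$ and $e\notin U$. Thus $X=X(e+U)$.
\end{theorem}

\begin{proof}
Since $c\ge3$, a subspace $\AG(3,2)$ of $\cG$ has rank $4$ in $M$. Projecting it from one of its points gives a plane of order $2$, so $p=2$ by~\eqref{E:subplane}.

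Let $x\ne y$ lie in $\Gamma$. Choose a plane $\{x,y,z,w\}$ of $\cG$, with relation
\[
 \lambda_xv_x+\lambda_yv_y+\lambda_zv_z+\lambda_wv_w=0,
\]
and put $R(x,y)=\lambda_y/\lambda_x$. Then $[v_x+R(x,y)v_y]$ is the point where the lines $xy$ and $zw$ of $\PP^r(\Omega)$ meet. Let $\{x,y,z',w'\}$ be another plane of $\cG$ through $x$ and $y$; there is one, as $a\ge3$. Then $\{z,w,z',w'\}$ is also a plane of $\cG$, while $x,y,z,z'$ are linearly independent. So the lines $xy$, $zw$, $z'w'$ meet in pairs but are not coplanar. Hence they are concurrent, and $R(x,y)$ does not depend on the plane chosen.

By Lemma~\ref{L:generic}(c), $R(x,y)$ is algebraic over both $K(x,y,z)$ and $K(x,y,z')$. By Lemma~\ref{L:generic}(a), these fields are algebraically independent over $K(x,y)$. So $R(x,y)$ is algebraic over $K(x,y)$. Condition (i) of Lemma~\ref{L:descent} is clear, and (iii) follows by computing all the factors from one plane. We obtain $h$. Put $Y=Y(2,h)$, which is irreducible.

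The lifts $h(x)v_x$ of the four points of a plane have sum zero, and any three of them are algebraically independent. So $Y+Y+Y\subseteq Y$. Fix $y_0\in Y$ and apply Lemma~\ref{L:coset} to the inclusion $Y+(Y+y_0)\subseteq Y$. This gives $Y=e+U$. If $e\in U$, then $M$ has three collinear points by Lemma~\ref{L:converse}, which is false.
\end{proof}

\section{Irredundancy of the list}\label{S:irred}

By Sections~\ref{S:case1}--\ref{S:case3}, we have $X=X(e+U)$ and $Y=Y(k,h)=\F_k^\times(e+U)$, where $U$ is $\F_k$-stable. Let $\widehat\Lambda\subseteq\Omega^{r+1}$ be the vector space underlying $\Lambda$, and put
\[
 V=U(\Omega)\cap\widehat\Lambda\qquad\text{and}\qquad W=(e+U)(\Omega)\cap\widehat\Lambda .
\]

\begin{lemma}\label{L:V}
The field of scalars preserving $U$ is $\F_k$, that is, $q=k$. If $e\in U$, then $\cG$ is the projective space of the $\F_q$-space $V$. If $e\notin U$, then $w\mapsto[w]$ is an isomorphism from the affine space $W$ to $\cG$. Every circuit of $M$ with at most $c+1$ points has lifts with sum zero.
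\end{lemma}

\begin{proof}
Each point of $\Gamma$ has a lift in $W$. If $u,u'\in W$ lift distinct points, then the $q$ points $[\alpha u+(1-\alpha)u']$ with $\alpha\in\F_q$ lie on one line of $M$. So $q\le k+1$. As $\F_k\subseteq\F_q$, we have $q=k$.

The nonzero vectors of $Y(\Omega)\cap\widehat\Lambda$ are exactly the lifts of the points of $\Gamma$, and the lifts of one point form an $\F_q^\times$-orbit. If $e\in U$, then $Y=U$, so $\Gamma$ is the set of $1$-spaces of $V$. If $e\notin U$, then $Y$ is the disjoint union of the cosets $\alpha e+U$ with $\alpha\in\F_q^\times$. So $W$, which is a coset of $V$, maps bijectively to $\Gamma$.

The lines of this projective or affine space are collinear subsets of $\Gamma$, and they have as many points as the lines of $\cG$. So they are the lines of $\cG$. In Case 3 the same argument applies to planes. Hence the two geometries coincide. Finally, a circuit of $M$ with at most $c+1$ points is a circuit of $\cG$. So its lifts satisfy a linear relation with coefficients in $\F_q^\times$, and the coefficients can be absorbed into the lifts.
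\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The varieties in Table~\ref{Tab} are very strange by Lemma~\ref{L:converse}. Conversely, let $X$ be very strange. Case 1 is excluded by Lemmas~\ref{L:Witt} and~\ref{L:unital}. Theorems~\ref{T:case2} and~\ref{T:case3} and Lemma~\ref{L:V} give a coset $e+U$ on one of lines 1--3, and show that $\Gamma$ and $d$ are as stated. The bounds on $a$ hold because $\cG$ has rank at least $c+1$. The lines of $M$ have at least three points on lines 1 and 2 of the table, and two points on line 3. This proves the claim about the trisecant lemma.

Let $Y'$ be any coset that satisfies the conditions on a line of Table~\ref{Tab} and has $X=X(Y')$. Apply Lemma~\ref{L:converse} to $Y'$, and write $u_i=\eta_iv_{x_i}$ with $x_i\in\Gamma$. The linear relation on a circuit is unique up to a scalar. So the last sentence of Lemma~\ref{L:V} gives
\[
 (\alpha_1\eta_1)^{q-1}/h(x_1)=(\alpha_2\eta_2)^{q-1}/h(x_2).
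\]
The left side lies in $K(u_1)$ and the right side lies in $K(u_2)$. As $u_1$ and $u_2$ are algebraically independent, both sides lie in $K^\times$. Hence $Y'\subseteq\gamma Y$ for some $\gamma\in K^\times$. Since $Y'$ is irreducible of dimension $n$, it is a component of $\gamma Y$. So it is a scalar multiple of $e+U$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:curves}]
The image of $t\mapsto(f_0(t),\dots,f_r(t))$ is a connected closed $\F_q$-stable subgroup. So the curves described are very strange by Lemma~\ref{L:converse}.

Conversely, let $X=X(e+U)$ be a curve in Table~\ref{Tab}, and take $e=0$ on line~1. A connected unipotent group of dimension $1$ is isomorphic to the additive group. So $U$ is the image of a closed immersion $t\mapsto(f_0(t),\dots,f_r(t))$ with each $f_i$ additive. A scalar $\alpha\in\F_q^\times$ induces an automorphism $t\mapsto\chi t$, and so $f_i(\chi t)=\alpha f_i(t)$ for all $i$. Some $f_i$ has a nonzero linear term, whence $\chi=\alpha$. Therefore each $f_i$ is a $q$-polynomial. Rationality follows from L\"uroth's theorem.
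\end{proof}

\section{The sectional monodromy group}\label{S:mono}

In this section we drop Hypothesis~\ref{H} and prove Theorem~\ref{T:mono}. Write $\fix(G)$ for the largest number of points of $\Gamma$ fixed by a nonidentity element of $G$. We rule out the small groups by finding elements with many fixed points. Inertia groups are the usual source of such elements, see~\cite{Harris,Rath,Kadets}. Lemma~\ref{L:nonstrange} treats a case already covered by~\cite{Kadets}; we include the short proof. In the next three lemmas, $X$ is a curve with normalization $\widetilde X$.

\begin{lemma}\label{L:pencil}
Let $H,H'$ be linear forms. Suppose that the function $H/H'$ on $X$ has nonzero differential, and that $H'$ has a simple zero at each common zero of $H$ and $H'$ on $\widetilde X$. Then $G$ has a subgroup $I$ whose orbits on $\Gamma$ are as follows. A zero $y\in\widetilde X$ of $H$ with multiplicity $m$ contributes one orbit of length $m$ if $H'(y)\ne0$. If $H'(y)=0$, it contributes a fixed point and, when $m\ge2$, an orbit of length $m-1$. If $p>0$, then $I$ has a normal Sylow $p$-subgroup.
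\end{lemma}

\begin{proof}
The hyperplane $H=\eps H'$ over $K((\eps))$ cuts out a reduced divisor on $\widetilde X$. It is therefore a $K((\eps))$-point of the open subset of the dual space over which the incidence cover is \'etale. This cover has monodromy group $G$. So the absolute Galois group of $K((\eps))$ acts on the divisor through a subgroup $I$ of $G$, defined up to conjugacy. It fixes the common zeros of $H$ and $H'$. Its other orbits correspond to the zeros of $H/H'$, and their lengths are the orders of these zeros. The last claim holds for every inertia group.
\end{proof}

\begin{lemma}\label{L:nonstrange}
If $r\ge4$ and $X$ is not strange, then $\fix(G)\ge d/2$.
\end{lemma}

\begin{proof}
Lines that meet in pairs are concurrent or coplanar. So $X$ has smooth points $x,y$ whose tangent lines $T_x,T_y$ are skew. Let $B_x$ be the base divisor on $\widetilde X$ of the hyperplanes through $T_x$, and define $B_y$ similarly. These divisors have disjoint supports, and some hyperplane contains both $T_x$ and $T_y$ since $r\ge4$. So we may assume that $\deg B_x\le d/2$.

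Projection from $T_x$ has nonzero differential at $y$. Hence a general hyperplane $H$ through $T_x$ cuts out $B_x$ together with $d-\deg B_x$ further points of multiplicity $1$. Choose $H'$ with no zero in common with $H$ on $X$. Then $H/H'$ has a simple zero, so Lemma~\ref{L:pencil} applies. The group $I$ fixes at least $d/2$ points. It is nontrivial because $H$ has a multiple zero at $x$.
\end{proof}

\begin{lemma}\label{L:strange}
Suppose that $X$ is strange. Then $p>0$, and there are a power $Q>1$ of $p$ and integers $b\ge0$ and $1\le n_1<\cdots<n_{r-1}$ with the following properties for $1\le j\le r-1$.
\begin{enumerate}[{\rm (a)}]
\item The span of $j$ independent points of $\Gamma$ contains at least $n_j$ points of $\Gamma$.
\item Some $p$-subgroup of $G$ has exactly $b+n_jQ$ fixed points on $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates so that the tangent lines pass through $O=(0:\cdots:0:1)$, and write the generic point of $X$ as $(1:g_1:\cdots:g_{r-1}:t)$. Then $\mathrm{d}g_i=0$ for all $i$, so $\mathrm{d}t\ne0$ and $p>0$. Let $Q$ be the largest power of $p$ such that each $g_i$ equals $w_i^Q$ for some $w_i\in K(X)$. The map $(1:w_1:\cdots:w_{r-1})$ has nonzero differential. So a general hyperplane $H$ through $O$ cuts out a divisor
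\[
 B+Q(y_1+\cdots+y_N)
\]
on $\widetilde X$. Here $B$ is supported over $O$, and the $y_i$ are distinct smooth points of $X$ other than $O$.

A general hyperplane section of the projection of $X$ from $O$ spans its hyperplane. So we may take $H$ to be spanned by $O$ and a general $(r-1)$-tuple $y_1,\dots,y_{r-1}$ of points of $X$. Let $n_j$ be the number of $y_i$ in the span $S_j$ of $y_1,\dots,y_j$. The $n_j$ increase strictly, and (a) follows from Lemma~\ref{L:generic}(a). Let $b$ be the sum of those multiplicities in $B$ that are prime to $p$.

Choose a linear form $H'$ that vanishes on $S_j$, but not at $O$ and not at any $y_i\notin S_j$. Its zeros among the $y_i$ are simple, because the tangent lines there pass through $O$. On the chosen affine chart $\mathrm{d}H=0$, and $\mathrm{d}H'$ is a nonzero multiple of $\mathrm{d}t$. So Lemma~\ref{L:pencil} applies. Let $P$ be the normal Sylow $p$-subgroup of $I$. It fixes pointwise each $I$-orbit of length prime to $p$, and it has no fixed point on any other $I$-orbit. A point $y_i\in S_j$ contributes orbits of lengths $1$ and $Q-1$. A point $y_i\notin S_j$ contributes an orbit of length $Q$. The remaining orbit lengths are the multiplicities in $B$. Hence $P$ has exactly $b+n_jQ$ fixed points.
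\end{proof}

\begin{remark}\label{R:curve}
Let $n$ be arbitrary. Take a generic flag $\Lambda\subset\Lambda_1$ with $\dim\Lambda_1=c+1$, and let $K_1$ be the algebraic closure of $K(\Lambda_1)$. Then $X_1=X\cap\Lambda_1$ is an integral curve over $K_1$ that spans $\Lambda_1$, and $\Lambda$ is a generic hyperplane of $\Lambda_1$. So $X_1$ has the same section $\Gamma$ and the same matroid $M$ as $X$, and its sectional monodromy group is a subgroup of $G$.\qed
\end{remark}

We need one more statement about transitive linear groups. It can be read off from Hering's list, and it was proved directly by Cameron and Kantor~\cite[Theorem~I]{CK}.
\begin{equation}\label{E:CK}
\parbox{0.85\linewidth}{If $a\ge3$ and a subgroup of $\GL_a(q)$ is $2$-transitive on the $1$-spaces, then it contains $\SL_a(q)$ or it is $A_7<\GL_4(2)$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:mono}]
(a) The automorphisms of $\Omega$ over $L$ act $\F_q$-linearly on $V$ and affinely on $W$. So $G\le\PGL_a(q)$ on line~1, and $G\le\AGL_a(q)$ on lines~2 and~3, by Lemma~\ref{L:V}.

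On line~1, $G$ is $2$-transitive. By~\eqref{E:CK}, either $G\ge\PSL_a(q)$, or $G=A_7$ and $d=15$. On lines~2 and~3, a point stabilizer $G_0\le\GL(V)$ is transitive on the independent pairs of vectors. So $G_0\ge\SL_a(q)$ or $G_0=A_7$; for $a=2$ this is immediate. As $G_0$ is irreducible, $G$ contains all the translations or only the trivial one. In the latter case $G$ embeds in $\GL(V)$, and $|G:G_0|=q^a$. This is impossible, since $|\GL_a(q):\SL_a(q)|$ is prime to $p$ and $|\GL_4(2):A_7|=8$. So either $G\ge\ASL_a(q)$, or $G=2^4{:}A_7$ and $d=16$.

It remains to exclude the two groups involving $A_7$. By Remark~\ref{R:curve} we may assume that $X$ is a curve. The parametrizing polynomials $e_i+f_i(t)$ in Corollary~\ref{C:curves} have constant derivatives, not all zero, so $X$ is strange. We use Lemma~\ref{L:strange} with $p=2$ and put $\varphi_j=b+n_jQ$. Each $\varphi_j$ is equal to $d$ or is at most $\fix(G)$. The group $A_7$ is regular on the $15\cdot14\cdot12$ independent triples of vectors in $\F_2^{\,4}$. Together with Lemma~\ref{L:generic}(b), this gives the values of $r$ and the bounds on $\fix(G)$ below.

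Suppose that $G=A_7$. Then $r=3$, $\fix(G)\le3$, $n_1=1$ and $n_2\le3$. As $\varphi_2\ge2Q\ge4$, we have $\varphi_2=15$. So $Q\le\varphi_1\le3$, and $Q=2$. But then $12\le\varphi_2-\varphi_1\le2Q=4$, a contradiction.

Suppose that $G=2^4{:}A_7$. Then $r=4$, $\fix(G)\le4$, $n_2=2$ and $n_3\le4$. As $\varphi_3\ge3Q\ge6$, we have $\varphi_3=16$. So $2Q\le\varphi_2\le4$, and $Q=2$. But then $12\le\varphi_3-\varphi_2\le2Q=4$, a contradiction.

(b) By Remark~\ref{R:curve} we may assume that $X$ is a curve, so $r=c+1\ge4$. Since $M$ is uniform, $G$ is $4$-transitive by Lemma~\ref{L:generic}(b). Suppose that $G$ does not contain $A_d$. Then $G$ is $M_{11}$, $M_{12}$, $M_{23}$ or $M_{24}$ in its natural action, and $\fix(G)$ is $3$, $4$, $7$ or $8$ respectively; see~\cite[Chapter~6 and \S7.3]{DM}. In each case $\fix(G)\le d/3$, so $X$ is strange by Lemma~\ref{L:nonstrange}.

In Lemma~\ref{L:strange} we now have $n_2=2$ and $n_3=3$. Put $\varphi_j=b+jQ$ for $j=2,3$. Since $\varphi_2<\varphi_3\le d$, we have $\varphi_2\le\fix(G)\le d/3$. As $\varphi_3\le\frac32\varphi_2<d$, we also have $3Q\le\varphi_3\le\fix(G)$. Therefore $Q=p=2$, and $G$ is $M_{23}$ or $M_{24}$.

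The stabilizer of five points in $M_{24}$ has a normal Sylow $2$-subgroup of order $16$. This subgroup fixes an octad pointwise and is regular on the other $16$ points. So a nontrivial $2$-subgroup of $M_{24}$ with at least $5$ fixed points has exactly $8$. Likewise, a nontrivial $2$-subgroup of $M_{23}$ with at least $4$ fixed points has exactly $7$. As $\varphi_3\ge6$, we get $\varphi_3=8$ for $M_{24}$ and $\varphi_3=7$ for $M_{23}$. Then $\varphi_2$ is $6$ or $5$ respectively, and neither value is possible.

Finally, let $c\ge3$. If $X$ is additive, then it lies in Table~\ref{Tab}. So $\Gamma$ has both dependent and independent subsets of size $c+1$, and uniform position fails. If $X$ is not additive, then $A_d\le G$ by Theorem~\ref{T:main} and part~(b). Subsets of $\Gamma$ of equal size are then Galois conjugate, so they have the same Hilbert function.
\end{proof}

\section{Examples, and codimension two}\label{S:ex}Every parameter set allowed by Table~\ref{Tab} occurs.

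\begin{example}\label{Ex:all}
Let $q$ be a power of $p$, and let $r=c+1\ge3$. For $a\ge c+1$, the curve
\[
 t\mapsto(t:t^q:\cdots:t^{q^{r-1}}:t^{q^a})
\]
lies on line~1. For $a\ge c$, the curve
\[
 t\mapsto(1:t:t^q:\cdots:t^{q^{r-2}}:t^{q^a})
\]
lies on line~2 if $q>2$, and on line~3 if $q=2$ and $r\ge4$. In both cases the coordinates $t$ and $t^q$ show that the field of scalars preserving $U$ is $\F_q$, and $|V|=q^a$. Replacing $U$ by $U\times K^{n-1}$ gives examples of each dimension $n$ with the same $c$, $q$ and $a$.\qed
\end{example}

\begin{remark}\label{R:open}
The hypothesis $c\ge3$ is needed in Theorem~\ref{T:mono}(b). For $p=2$, consider the curve $(1:t:t^2:t^8)$. No three of its affine points are collinear, since the determinant of the rows $(1,t_i,t_i^2)$ is nonzero for distinct $t_1,t_2,t_3$. So it is not very strange, and yet $G\le\AGL_3(2)$. The smooth curve $(1:t:t^q:t^{q+1})$ has $G=\PGL_2(q)$, see~\cite{Kadets}. When $c=2$, Theorem~\ref{T:main} determines exactly when general position fails, and $G$ is $3$-transitive for all other $X$. We do not classify the strange curves in $\PP^3$ for which $G$ is $3$-transitive but does not contain $A_d$.\qed
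\end{remark}

\end{document}
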